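\documentclass[aps,prd,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{slashed}

\begin{document}

\title{Chiral asymmetry of the Fermi surface in magnetized QED matter in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically the interaction-induced chiral asymmetry of the Fermi surface of cold QED
matter in a magnetic field, to first order in the coupling constant $\alpha$. The results are gauge
independent and need no infrared cutoff. For massless fermions and a field of any strength, the
asymmetry in each Landau level is a finite sum over the Fermi points of the occupied levels and obeys
a sum rule. For a weak field and any fermion mass, we obtain the two Fermi surfaces in elementary
functions. The logarithmic singularity and the inverse powers of the mass found in the earlier
weak-field analysis cancel. In the chiral limit, the right- and left-handed Fermi spheres are
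displaced rigidly by $\pm 3\alpha e\mathbf{B}/(4\pi\mu)$. We also calculate the order-$\alpha$
correction to the chiral separation effect for any mass. Unlike the published expression, it is
infrared finite and vanishes in the chiral limit.
\end{abstract}

\maketitle

\section{Introduction}

A gas of free massless fermions with chemical potential $\mu$ responds to a magnetic field with the
axial current $\mathbf{j}_5=e\mathbf{B}\mu/(2\pi^2)$ \cite{Vilenkin,Metlitski}. This chiral separation
effect is due to the spin-polarized lowest Landau level (LLL). Each higher level contains two
degenerate states and has no chiral asymmetry. Gorbar, Miransky, and Shovkovy showed in the
Nambu--Jona-Lasinio model that interactions remove this degeneracy and displace the Fermi surfaces
of opposite chirality along the field \cite{NJL1,NJL2}.

The corresponding problem in QED was posed by Gorbar, Miransky, Shovkovy, and Wang \cite{GMSW}. They
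found two chirally asymmetric structures in the one-loop self-energy at linear order in $B$: a chiral
shift $\Delta$ and a function $\mu_5$ that is odd in the longitudinal momentum. Near the Fermi
momentum $p_F=\sqrt{\mu^2-m^2}$, their result reads
\begin{equation}
\Delta\simeq\frac{\alpha eB\mu}{\pi m^2}\left(\ln\frac{m^2}{2\mu(|\mathbf{p}|-p_F)}-1\right),
\qquad \mu_5\simeq-\Delta\cos\theta ,
\label{old}
\end{equation}
where $\theta$ is the polar angle of $\mathbf{p}$ with respect to the field. These functions diverge
on the Fermi surface and have no limit as $m\to0$. Xia, Gorbar, Miransky, and Shovkovy \cite{Xia}
later avoided the expansion in $B$. With a model of the screened photon propagator and Monte Carlo
integration at $|eB|=\mu^2/30$, they obtained an asymmetry of order $\alpha|eB|/\mu$. Both
calculations are reviewed in Ref.~\cite{Review}.

The axial current has a similar status. Its order-$\alpha$ correction, as calculated in
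Ref.~\cite{Radiative}, depends on a fictitious photon mass. Zubkov and Abramchuk \cite{ZA} argued
that the coefficient of the effect is topological for massless fermions if such infrared divergences
are absent (see Ref.~\cite{Zubkov} for a recent refinement). We know of no finite expression for the
correction in massive QED.

The one-loop self-energy in a magnetized medium has also been studied for other purposes
\cite{EPS,Borisov,Ghosh}. Closest in method to our work is that of Elmfors, Persson, and Skagerstam
\cite{EPS}. They stressed that the external states must be Landau states even when the field is weak,
derived the weak-field self-energy operator, and applied it to the LLL and to the high-temperature
limit.

Here we evaluate the on-shell self-energy at the Fermi surface in all Landau levels. There are three
main results. Equations~(\ref{K-exact}) and (\ref{shift-exact}) give the asymmetry of massless
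fermions in a field of any strength. Equations~(\ref{Delta-mu5}) and (\ref{surface}) replace
Eq.~(\ref{old}) and give the Fermi surfaces in a weak field for any mass. Equation~(\ref{j5-final})
gives the axial current through order $\alpha$. As far as we know, all three are new.

Section~\ref{Sec:Model} fixes the notation. In Sec.~\ref{Sec:Self}, we isolate the observable part of
the self-energy. We calculate it without expanding in $B$ in Sec.~\ref{Sec:Landau}, and for a weak
field in Sec.~\ref{Sec:Weak}. The Fermi surfaces and several checks are presented in
Sec.~\ref{Sec:Asymmetry}, and the axial current in Sec.~\ref{Sec:Current}.
Section~\ref{Sec:Conclusion} discusses the results and their limitations. We set $\hbar=c=1$.

\section{Model}
\label{Sec:Model}

We consider QED at zero temperature and $\mu>m$,
\begin{equation}
{\cal L}=-\frac14F^{\nu\rho}F_{\nu\rho}
+\bar\psi\left(\slashed{\Pi}-e\slashed{A}+\mu\gamma^0-m\right)\psi,
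\qquad \Pi_\nu=i\partial_\nu-eA^{\rm ext}_\nu ,
\end{equation}
where $e$ is the fermion charge, including its sign, and $\alpha=e^2/(4\pi)$. A background neutralizes
the plasma, and $\mathbf{B}=B\hat{\mathbf z}$ is the macroscopic field in it, so there are no tadpole
contributions. We orient the $z$ axis so that $eB>0$. Then $[\Pi^1,\Pi^2]=ieB$. We absorb $\mu$ into
the energy, so that the Fermi surface lies at $p_0=\mu$, and write $p_z\equiv p^3$ and
$\slashed{p}_\parallel=p_0\gamma^0-p_z\gamma^3$. The spin matrix $\sigma=i\gamma^1\gamma^2$ and the
projectors ${\cal P}_\pm=(1\pm\sigma)/2$ satisfy
\begin{equation}
\sigma\gamma^0=\gamma^3\gamma^5,\qquad \sigma\gamma^3=\gamma^0\gamma^5,\qquad
\gamma^\nu(\slashed{k}_\parallel+m){\cal P}_\pm\gamma_\nu=-2\slashed{k}_\parallel{\cal P}_\mp+2m .
\label{algebra}
\end{equation}

The free propagator is $iG$ with $G=(\slashed{\Pi}-m)^{-1}$. Let $|N\rangle$ be the orbital state with
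$\bm{\Pi}_\perp^2=(2N+1)eB$, and let $|{-1}\rangle=0$. We suppress the guiding-center label. The part
of $G$ that commutes with $\sigma$ is
\begin{equation}
G_\parallel=(\slashed{k}_\parallel+m)\sum_{l=0}^\infty
\frac{{\cal P}_+|l\rangle\langle l|+{\cal P}_-|l-1\rangle\langle l-1|}{k_0^2-k_z^2-m^2-2l\,eB}.
\label{G-Landau}
\end{equation}
Each fermion denominator $D$ is the sum of a vacuum and a matter part,
\begin{equation}
\frac1D\equiv\frac{1}{D+i0}+2\pi i\,\theta(k_0)\theta(\mu-k_0)\,\delta(D).
\label{cut}
\end{equation}
Higher powers of $1/D$ are defined by differentiation with respect to the squared mass. The photon
propagator in the Feynman gauge is $-ig_{\nu\rho}\,d(q)$, where
\begin{equation}
d(q)=\frac{1}{q^2-\lambda^2+i0}-\frac{1}{q^2-\Lambda^2+i0}.
\end{equation}
The regulators are removed at the end, $\lambda\to0$ and $\Lambda\to\infty$. We use the abbreviation
$\int_k=\int d^4k/(2\pi)^4$.

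\section{Fermion self-energy at the Fermi surface}
\label{Sec:Self}

The inverse of the full propagator is proportional to $\slashed{\Pi}-m-\Sigma$. To first order in
$\alpha$,
\begin{equation}
\Sigma(p_\parallel)=-ie^2\int_q d(q)\,\gamma^\nu e^{i\mathbf{q}_\perp\cdot\mathbf{r}}\,
G(p_\parallel-q_\parallel)\,e^{-i\mathbf{q}_\perp\cdot\mathbf{r}}\gamma_\nu .
\label{Sigma}
\end{equation}
At $p_0=\mu$, the $q_0$ contour can be rotated to the imaginary axis without crossing poles. The
self-energy then has no absorptive part, and we may keep only the real parts of its vacuum and matter
contributions.

A wave function in the Landau level $n\ge1$ has the form
${\cal P}_+u\,|n\rangle+{\cal P}_-u\,|n-1\rangle$ with a constant spinor $u$. For a suitable choice of
phases, $\slashed{\Pi}$ acts on $u$ as $\slashed{p}$, where $p=(p_0,p_\perp,0,p_z)$ and
$p_\perp^2=2n\,eB$. The two degenerate states are therefore described by ordinary Dirac spinors
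$u_s(p)$, which we normalize by $u_s^\dagger u_{s'}=\delta_{ss'}$. The unperturbed Fermi points are
\begin{equation}
p_z=\pm\kappa_n,\qquad \kappa_n=\sqrt{p_F^2-2n\,eB},
\end{equation}
and we define $\cos\theta=p_z/p_F$ and $v=p_F/\mu$.

The self-energy is diagonal in $n$ and acts on $u$ as a matrix of the form \cite{GMSW}
\begin{equation}
\Sigma_n=A+\sigma\left(\slashed{U}_\parallel+mW\right),
\label{structure}
\end{equation}
where $A$ is a linear combination of $1$, $\gamma^0$, $p_z\gamma^3$, and $p_\perp\gamma^1$ with
coefficients even in $p_z$. The matrix $\bar u_sAu_{s'}$ is proportional to $\delta_{ss'}$ and even in
$p_z$. It neither splits the level nor produces an asymmetry. The remaining structures are not
independent on shell. Since $\sigma(\slashed{p}_\parallel-m)=\frac12\{\sigma,\slashed{p}-m\}$, we have
\begin{equation}
\bar u_s\,\sigma(\slashed{p}_\parallel-m)\,u_{s'}=0 .
\label{on-shell}
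\end{equation}
Thus only the combination $V^a=U^a+p^aW$, with $a=0,3$, is observable. In the notation of
Ref.~\cite{GMSW},
\begin{equation}
\sigma\slashed{V}_\parallel=-\gamma^3\gamma^5\Delta-\gamma^0\gamma^5\mu_5,\qquad
\Delta=-V^0,\qquad \mu_5=V^3 .
\end{equation}
From now on, $\Delta$ and $\mu_5$ denote these on-shell quantities.

The on-shell matrix elements are gauge independent \cite{EPS}. Indeed, a change of gauge adds
$q_\nu\zeta_\rho+\zeta_\nu q_\rho$ to the photon propagator, with $\zeta(q)$ odd. The vertex
$\slashed{q}e^{-iqx}$ is the commutator $[G^{-1},e^{-iqx}]$. In one of its terms $G^{-1}$ annihilates
the external state. In the other it cancels the internal propagator and leaves
$\int_q\slashed{\zeta}=0$.

In the helicity basis, $u^\dagger\gamma^5u=v\tau_3$ and
$u^\dagger\sigma u=\tau_3\cos\theta-(m/\mu)\tau_1\sin\theta$, where $\tau_i$ are Pauli matrices. The
traceless part of the first-order energy shift is therefore
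\begin{equation}
h=-(\Delta\cos\theta+v\mu_5)\,\tau_3+\frac m\mu\,\Delta\sin\theta\,\tau_1 .
\label{h}
\end{equation}
Its eigenvalues are
\begin{equation}
\delta E=\pm\frac1\mu\sqrt{K_n^2+m^2(\Delta^2-\mu_5^2)},\qquad
K_n\equiv p_z\Delta+\mu\,\mu_5=\mu U^3-p_zU^0 .
\label{K-def}
\end{equation}
Note that $W$ drops out of $K_n$. For $m=0$ we have $h=-\tau_3K_n/\mu$, so that $K_n$ alone determines
the asymmetry.

\section{Projection onto Landau levels}
\label{Sec:Landau}

We now calculate $K_n$ for arbitrary $B$ and $m$. The probability that
$e^{i\mathbf{q}_\perp\cdot\mathbf{r}}$ takes the orbital $N$ into the orbital $N'$ is
\begin{equation}
w_{NN'}(x)=w_{N'N}(x)=\frac{N'!}{N!}\,x^{N-N'}e^{-x}\left[L_{N'}^{N-N'}(x)\right]^2,
\qquad x=\frac{q_\perp^2}{2eB},\qquad N\ge N',
\end{equation}
where $L_N^j$ is a Laguerre polynomial. We set $w_{NN'}=0$ if an index equals $-1$. Let us insert
Eq.~(\ref{G-Landau}) into Eq.~(\ref{Sigma}) and use Eq.~(\ref{algebra}). The rest of $G$ contributes
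only to the $\gamma^1$ term of $A$. The numerator of the $l$th term becomes
\begin{equation}
2{\cal P}_+\left[-\slashed{k}_\parallel w_{n,l-1}+m(w_{n,l}+w_{n,l-1})\right]
+2{\cal P}_-\left[-\slashed{k}_\parallel w_{n-1,l}+m(w_{n-1,l}+w_{n-1,l-1})\right],
\label{numerator}
\end{equation}
with $k_\parallel=p_\parallel-q_\parallel$. The coefficient of $\sigma\slashed{k}_\parallel$ in this
expression is
\begin{equation}
a_{nl}(x)=w_{n-1,l}(x)-w_{n,l-1}(x)=-a_{ln}(x).
\label{a-def}
\end{equation}
It follows that
\begin{equation}
K_n=-ie^2\sum_{l=0}^\infty\int_q d(q)\,a_{nl}(x)\,
\frac{p_0k_z-p_zk_0}{k_0^2-k_z^2-m^2-2l\,eB}.
\label{K-integral}
\end{equation}

The vacuum part of each term vanishes. The reason is invariance under boosts along the field, which
makes the integral of $k_\parallel^a$ proportional to $p_\parallel^a$. In the matter part,
$k_0=\varepsilon\equiv(k_z^2+m^2+2l\,eB)^{1/2}$, and we can send $\Lambda\to\infty$:
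\begin{equation}
K_n=e^2\sum_l\int\frac{d^2q_\perp}{(2\pi)^2}\,a_{nl}(x)\;
{\rm P}\!\!\int_{-\kappa_l}^{\kappa_l}\frac{dk_z}{4\pi\varepsilon}\,
\frac{\mu k_z-p_z\varepsilon}{q^2-\lambda^2}.
\end{equation}
Here $q^2=(\mu-\varepsilon)^2-(p_z-k_z)^2-q_\perp^2$, and hence
\begin{equation}
\frac{\mu k_z-p_z\varepsilon}{\varepsilon}=-\frac12\frac{dq^2}{dk_z}.
\end{equation}
The integrand is a total derivative. Only the Fermi points $k_z=\pm\kappa_l$, where
$\varepsilon=\mu$, contribute. Using $d^2q_\perp/(2\pi)^2\to eB\,dx/(2\pi)$, we obtain
\begin{equation}
K_n=\frac{\alpha eB}{4\pi}\,S_n,\qquad
S_n=\sum_{0\le l\le p_F^2/(2eB)}\int_0^\infty dx\,a_{nl}(x)
\ln\frac{2eBx+(p_z+\kappa_l)^2+\lambda^2}{2eBx+(p_z-\kappa_l)^2+\lambda^2}.
\label{K-exact}
\end{equation}
The sum is finite, and each integral converges at $\lambda=0$. In fact, $a_{nn}=0$, so the only term
in which the photon momentum could vanish is absent. The mass enters only through $p_F$. A similar
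reduction to Fermi surface data by boost invariance is familiar from the effective mass relation of
Fermi liquid theory \cite{BaymChin}.

Since $a_{nl}$ is $e^{-x}$ times a polynomial, the integrals in Eq.~(\ref{K-exact}) reduce to
elementary functions and the exponential integral $E_1$. For example, suppose that only the levels
$n=0$ and $n=1$ are occupied, $2eB<p_F^2\le4eB$. Then $a_{10}=e^{-x}$ gives, at $\lambda=0$,
\begin{equation}
S_1=g(z_+)-g(z_-),\qquad g(z)=\ln z+\exp(z)E_1(z),\qquad z_\pm=\frac{(p_F\pm p_z)^2}{2eB}.
\label{S1}
\end{equation}

Equation~(\ref{K-exact}) also defines $K_0$, whose meaning is explained in Sec.~\ref{Sec:Asymmetry}.
At $p_z=\kappa_n$, the logarithm is symmetric in $n$ and $l$, while $a_{nl}$ is antisymmetric. This
proves the sum rule
\begin{equation}
\sum_{0\le n\le p_F^2/(2eB)}K_n\big|_{p_z=\kappa_n}=0
\label{sum-rule}
\end{equation}
for any field strength.

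\section{Weak magnetic field limit}
\label{Sec:Weak}

For $m\ne0$ we need $\Delta$ and $\mu_5$ separately. We calculate their terms linear in $B$ at fixed
$p_\perp$ and $\lambda$, and then let $\lambda\to0$. As in Ref.~\cite{GMSW}, the expansion in powers
of $B$ omits the de Haas--van Alphen oscillations.

Let a bar denote the Fourier transform of a kernel with its Schwinger phase removed. With
$D_k=k^2-m^2$, the first two terms of the propagator are
\begin{equation}
\bar G^{(0)}=\frac{\slashed{k}+m}{D_k},\qquad
\bar G^{(1)}=-eB\,\frac{\sigma(\slashed{k}_\parallel+m)}{D_k^2}.
\label{G-weak}
\end{equation}
In terms of the integrals
\begin{equation}
\{J,J^\nu\}=-ie^2\int_k\frac{\{1,k^\nu\}\,d(p-k)}{k^2-M^2},
\end{equation}
the corresponding terms of the self-energy are
\begin{equation}
\bar\Sigma^{(0)}=-2\slashed{J}+4mJ,\qquad
\bar\Sigma^{(1)}=-2eB\,\sigma\frac{\partial\slashed{J}_\parallel}{\partial M^2},
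\label{Sigma-weak}
\end{equation}
where $M=m$ after the differentiation. Equation~(\ref{old}) was extracted from $\bar\Sigma^{(1)}$.

However, $\bar\Sigma^{(0)}$ splits the levels at the same order, because the two spin components of a
Landau state occupy different orbitals. An operator whose barred kernel is $f(p_\perp^2)$ has, in the
orbital $N$, the eigenvalue \cite{GMSW}
\begin{equation}
f_N=\frac{(-1)^N}{eB}\int_0^\infty dt\,e^{-t/eB}L_N(2t/eB)f(t).
\end{equation}
For $f=e^{-st}$ this equals $(1-s\,eB)^N/(1+s\,eB)^{N+1}$. By superposition,
$f_N=f\big((2N+1)eB\big)+O(B^2)$ at fixed $N\,eB$ for smooth $f$. The function $\bar\Sigma^{(0)}$ is
smooth in $\mathbf p$ at $p_0=\mu$ and $\lambda>0$, as its Euclidean form shows. The orbitals $n$ and
$n-1$ thus give $f(p_\perp^2)\pm eBf'(p_\perp^2)$. This adds the term
$eB\sigma\,\partial(-2\slashed{J}_\parallel+4mJ)/\partial p_\perp^2$ to $\bar\Sigma^{(1)}$, in accord
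with the weak-field operator of Ref.~\cite{EPS}. Using Eq.~(\ref{on-shell}), we find
\begin{equation}
V^a=eB\left[-2\left(\frac{\partial}{\partial M^2}+\frac{\partial}{\partial P^2}\right)J^a
+4p^a\frac{\partial J}{\partial P^2}\right],\qquad a=0,3,
\label{V-weak}
\end{equation}
where $P=|\mathbf p|$, and the derivatives are taken at fixed $p_0$ and $p_z$.

The vacuum parts of the integrals are
\begin{equation}
\{J,J^\nu\}_{\rm vac}=-\frac{\alpha}{4\pi}\int_0^1dy\,\{1,yp^\nu\}
\ln\frac{{\cal D}(p^2,M^2)}{y\Lambda^2},\qquad
{\cal D}(p^2,M^2)=(1-y)M^2-y(1-y)p^2+y\lambda^2 .
\label{J-vac}
\end{equation}
On shell they give
\begin{equation}
V^a_{\rm vac}=-\frac{\alpha eB}{4\pi}p^a\int_0^1dy\,\frac{2y(1-y)^2}{(1-y)^2m^2+y\lambda^2}
\;\longrightarrow\;-\frac{\alpha eB}{4\pi}\frac{p^a}{m^2}.
\label{V-vac}
\end{equation}
By Eq.~(\ref{on-shell}), this is equivalent to the term $-(\alpha/2\pi)\,eB\sigma/(2m)$, which is
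Schwinger's anomalous magnetic moment \cite{Schwinger}.

In the matter parts we write $E=p_0$, $\varepsilon=k_0$, $\omega=E-\varepsilon$, and
$Q=\sqrt{\varepsilon^2-M^2}$. The angular integration yields
\begin{equation}
\{J,J^0,J^3\}_{\rm mat}=\frac{\alpha}{4\pi}\int_M^\mu d\varepsilon
\left\{\frac LP,\ \frac{\varepsilon L}{P},\ p_z\frac{2PQ+XL}{P^3}\right\},
\label{J-mat}
\end{equation}
where
\begin{equation}
L=\ln\left|\frac{X-PQ}{X+PQ}\right|,\qquad X=\frac{P^2+Q^2-\omega^2+\lambda^2}{2}.
\end{equation}
The integrands vanish at the lower limit, so $\partial/\partial M^2$ acts as $-\partial/\partial Q^2$
under the integral. On shell, $X=E\varepsilon-m^2+\lambda^2/2$ and
\begin{equation}
L_P\equiv\frac{\partial L}{\partial P^2}=\frac{2Q}{P}\,\frac{2E\omega-\lambda^2}{\cal N},\qquad
L_Q\equiv\frac{\partial L}{\partial Q^2}=-\frac{2P}{Q}\,\frac{2\varepsilon\omega+\lambda^2}{\cal N},
\label{L-derivatives}
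\end{equation}
with ${\cal N}=4m^2\omega^2+4\lambda^2(E\varepsilon-m^2)+\lambda^4$. Substitution into
Eq.~(\ref{V-weak}) gives
\begin{eqnarray}
V^0_{\rm mat}&=&\frac{\alpha eB}{4\pi}\int_m^\mu d\varepsilon\left\{\frac{\varepsilon-2E}{P^3}L
+\frac2P\left[\varepsilon(L_P+L_Q)+2\omega L_P\right]\right\},
\label{V0-mat}\\
V^3_{\rm mat}&=&\frac{\alpha eB}{4\pi}p_z\int_m^\mu d\varepsilon\left\{\frac{4Q}{P^4}+\frac{2}{P^2Q}
+\frac{3X-2P^2}{P^5}L+\frac{2}{P^3}\left[X(L_P+L_Q)+(2E\omega-\lambda^2)L_P\right]\right\}.
\label{V3-mat}
\end{eqnarray}

At $\lambda=0$, each of $L_P$ and $L_Q$ has a pole at $\omega=0$. This pole is the origin of the
logarithmic singularity of the matter part on the Fermi surface. It is absent from
Eqs.~(\ref{V0-mat}) and (\ref{V3-mat}). To see this, use
$Q^2E-P^2\varepsilon=-\omega(E\varepsilon+m^2)$ to write
\begin{equation}
L_P+L_Q=-\frac{4\omega^2(E\varepsilon+m^2)+2\lambda^2(P^2+Q^2)}{PQ\,{\cal N}} .
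\end{equation}
At $E=\mu$ we have ${\cal N}\ge4m^2\omega^2+4m(\mu-m)\lambda^2$. Both square brackets are therefore
bounded by a constant times $1/Q$, uniformly for small $\lambda$. We may take $\lambda\to0$ under the
integrals, with
\begin{equation}
L_P+L_Q\to-\frac{E\varepsilon+m^2}{m^2PQ},\qquad \omega L_P\to\frac{EQ}{m^2P}.
\label{limits}
\end{equation}
For $E=\mu$ and $P=p_F$, this leaves
\begin{eqnarray}
V^0_{\rm mat}&=&\frac{\alpha eB}{4\pi}\int_m^\mu d\varepsilon\left[-\frac{\mu+\omega}{p_F^3}L
+\frac{2\mu Q}{m^2p_F^2}-\frac{2(\mu+\varepsilon)}{p_F^2Q}\right],\\
V^3_{\rm mat}&=&\frac{\alpha eB}{4\pi}p_z\int_m^\mu d\varepsilon\left[\frac{p_F^2-3\mu\omega}{p_F^5}L
+\frac{6Q}{p_F^4}+\frac{2Q}{m^2p_F^2}\right].
\end{eqnarray}
Let $\eta=\ln[(\mu+p_F)/m]$. The required integrals over $m\le\varepsilon\le\mu$ are
\begin{equation}
\begin{gathered}
\int\frac{d\varepsilon}{Q}=\eta,\qquad \int\frac{\varepsilon\,d\varepsilon}{Q}=p_F,\qquad
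\int Q\,d\varepsilon=\frac{\mu p_F-m^2\eta}{2},\\
\int L\,d\varepsilon=-2p_F\eta,\qquad \int\omega L\,d\varepsilon=-p_F(\mu\eta-p_F).
\end{gathered}
\label{table}
\end{equation}
The last two follow by parts from $dL/d\varepsilon=-2p_F/(Q\omega)$. All terms with $\eta$ cancel, and
\begin{equation}
V^0_{\rm mat}=\frac{\alpha eB}{4\pi}\left(\frac{p_F}{m^2}-\frac{2}{p_F}\right),\qquad
V^3_{\rm mat}=\frac{\alpha eB}{4\pi}\,\frac{\mu p_z}{m^2p_F}.
\end{equation}
Adding Eq.~(\ref{V-vac}) and using $(\mu-p_F)/m^2=1/(\mu+p_F)$, we arrive at
\begin{equation}
\Delta=\frac{\alpha eB}{4\pi}\left(\frac{2}{p_F}+\frac{1}{\mu+p_F}\right),\qquad
\mu_5=\frac{\alpha eB}{4\pi}\,\frac{\cos\theta}{\mu+p_F}.
\label{Delta-mu5}
\end{equation}
Both functions are finite on the Fermi surface and regular as $m\to0$.

There are two reasons for the difference from Eq.~(\ref{old}). First, the singular part of
$\bar\Sigma^{(1)}$ at the Fermi surface is, by Eqs.~(\ref{J-vac}) and (\ref{L-derivatives}),
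\begin{equation}
\bar\Sigma^{(1)}\simeq-\frac{\alpha eB}{2\pi m^2}\left(\frac{\mu}{p_F}-1\right)
\sigma\slashed{p}_\parallel\ln\frac m\lambda .
\end{equation}
It is canceled on shell by the contribution of $\bar\Sigma^{(0)}$, which Eq.~(\ref{old}) does not
include. Second, the matter and vacuum terms in the parentheses have opposite signs, so that $1/m^2$
cancels between them. In Ref.~\cite{GMSW} they add. We trace this to the Gaussian integration in the
vacuum part there. With $\int d^4k\,e^{isk^2}=-i\pi^2/s^2$, its prefactor becomes $+\alpha eB/(2\pi)$
instead of $-\alpha eB/(2\pi)$. The sign of our vacuum term is confirmed by Eq.~(\ref{V-vac}).

\section{Chiral asymmetry}
\label{Sec:Asymmetry}

An energy shift $\delta E$ moves a Fermi point by $\delta p_z=-\mu\,\delta E/p_z$. Consider first
massless fermions of chirality $\chi=\pm1$. According to Eqs.~(\ref{h}) and (\ref{K-exact}), the
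chirality-dependent displacement in the level $n\ge1$ is
\begin{equation}
\delta p_{z,n}=\chi\,\frac{\alpha eB}{4\pi}\,\frac{S_n}{p_z}.
\label{shift-exact}
\end{equation}
This holds for any field strength. Since $S_n$ is odd in $p_z$, both Fermi points of a given chirality
move in the same direction.

In a weak field, we can use Eq.~(\ref{Delta-mu5}) for any mass. The radial displacements
$-\delta E/v$ of the two Fermi surfaces from their mean position are
\begin{equation}
\delta p_\pm(\theta)=\pm\frac{\alpha eB}{4\pi\mu v^2}
\sqrt{(2+v)^2\cos^2\theta+\frac{1-v}{1+v}\,(2+3v)^2\sin^2\theta}.
\label{surface}
\end{equation}
For $m\neq0$ the two surfaces do not touch. For $m\ll\mu$, the eigenstates of Eq.~(\ref{h}) have
nearly definite helicity outside the belt $|\cos\theta|\lesssim m/\mu$. In the chiral limit, the
surfaces become two spheres displaced by
\begin{equation}
\delta\mathbf{p}=\chi\,\frac{3\alpha}{4\pi}\,\frac{e\mathbf{B}}{\mu}.
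\label{rigid}
\end{equation}
For electrons, the left-handed sphere moves along $\mathbf B$, which is the direction reported in
Ref.~\cite{GMSW}.

Let us check these results in three ways. Equation~(\ref{Delta-mu5}) implies
\begin{equation}
S_n\to3\cos\theta
\label{S-weak}
\end{equation}
for every mass. The first check is to recover this from Eq.~(\ref{K-exact}) semiclassically. If $f_l$
denotes the logarithm there, with $f_l=0$ for empty levels, then
$\sum_la_{nl}f_l=\sum_l(w_{n-1,l}f_l-w_{n,l}f_{l+1})$. At large quantum numbers,
$\sum_l\int dx\,w_{nl}$ turns into $\int d^2k_\perp/(2\pi eB)$, with $k_\perp^2=2l\,eB$ and
$\mathbf q_\perp=\mathbf p_\perp-\mathbf k_\perp$. The unit shifts of $n$ and $l$ turn into
derivatives with respect to $p_\perp^2$ and to the $k_\perp^2$ in $\kappa_l$. With $\mathbf k$ on the
Fermi sphere, $\mathbf q=\mathbf p-\mathbf k$, and $\xi=\mathbf q^2/(4p_F^2)$, we find
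\begin{equation}
S_n\to\frac{p_F}{\pi}\int d\Omega_{\mathbf k}\,
\frac{q_z+k_z\,\mathbf p_\perp\cdot\mathbf q_\perp/p_\perp^2}{\mathbf q^2+\lambda^2}
=6\cos\theta\int_0^1d\xi\,\frac{\xi(1-\xi)}{\xi+\lambda^2/(4p_F^2)}.
\label{S-classical}
\end{equation}
The last step uses the averages over rotations about $\mathbf p$, namely
$\langle q_i\rangle=2\xi p_i$ and
$\langle q_iq_j\rangle=2\xi(1-\xi)p_F^2\delta_{ij}+2\xi(3\xi-1)p_ip_j$. At $\lambda=0$ this is
Eq.~(\ref{S-weak}). The argument requires $eB\ll p_F^2$ but not $eB\ll m^2$. Even the strong-field
expression (\ref{S1}) is close to the limit. It gives $S_1/\cos\theta\approx2.39$ at the threshold
$p_F^2=2eB$ and $2.93$ at $p_F^2=4eB$.

The second check uses the sum rule. For $m=0$, the right-handed LLL has one Fermi point, $p_z=\mu$.
Equation~(\ref{numerator}) shows that its self-energy contains
$2\slashed{k}_\parallel a_{0l}{\cal P}_+$, so that $\delta E=-2K_0/\mu$ and $\delta p_{z,0}=2K_0/\mu$.
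The sum of $p_z$ over all occupied right-handed states, per unit volume, then changes by
\begin{equation}
\frac{eB}{4\pi^2}\Big(\mu\,\delta p_{z,0}+\sum_{n\ge1}2\kappa_n\,\delta p_{z,n}\Big)
=\frac{eB}{2\pi^2}\sum_{n\ge0}K_n=0 .
\label{momentum}
\end{equation}
It keeps its free value $eB\mu^2/(8\pi^2)$, which is the energy current associated with the anomaly
\cite{SonSurowka,Landsteiner}. As $B\to0$, $\delta p_{z,0}$ tends to the ordinary exchange shift of the
Fermi momentum, $-\alpha\mu/(2\pi)$ \cite{BaymChin}. The higher levels contain $\mu^3/(6\pi^2)$
right-handed particles per unit volume. Equation~(\ref{momentum}) thus fixes their mean displacement
to be $3\alpha eB/(4\pi\mu)$, in agreement with Eq.~(\ref{rigid}).

The third check is the nonrelativistic limit, $\alpha\ll v\ll1$. Equation~(\ref{surface}) becomes
$\delta p_\pm=\pm\alpha eBm/(2\pi p_F^2)$. It multiplies the free spin density $eBp_F/(2\pi^2)$ by
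$1+\alpha/(\pi v)$. This is the known exchange enhancement of the Pauli susceptibility of the electron
gas \cite{GV}.

\section{Axial current}
\label{Sec:Current}

The same integrals determine the axial current $j_5=\langle\bar\psi\Gamma\psi\rangle$, with
$\Gamma=\gamma^3\gamma^5$, to linear order in $B$. In the free theory,
$j_5=-i\int_p{\rm tr}[\Gamma\bar G^{(1)}]=eBp_F/(2\pi^2)$. The correction $G\Sigma G$ to the propagator
adds
\begin{equation}
\delta j_5=-e^2\int_p\int_kd(p-k)\,{\rm tr}\left[\bar R(p)\gamma^\nu\bar G(k)\gamma_\nu\right],
\qquad R=G\Gamma G .
\label{j5-start}
\end{equation}
We work with bare fields and a regulator that respects chiral symmetry, so only the mass has to be
renormalized at this order.

Because $[\Pi^1,\Pi^2]=ieB$, the barred kernel of a product of two operators is
$\bar f\bar g+\frac i2eB(\partial_1\bar f\,\partial_2\bar g-\partial_2\bar f\,\partial_1\bar g)+O(B^2)$,
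where $\partial_i=\partial/\partial p^i$. Hence $\bar R^{(0)}=\bar G^{(0)}\Gamma\bar G^{(0)}$, and the
linear term is $R_1+R_2$ with
\begin{equation}
R_1=\bar G^{(1)}\Gamma\bar G^{(0)}+\bar G^{(0)}\Gamma\bar G^{(1)},\qquad
R_2=\frac{ieB}{2}\left(\partial_1\bar G^{(0)}\Gamma\partial_2\bar G^{(0)}
-\partial_2\bar G^{(0)}\Gamma\partial_1\bar G^{(0)}\right).
\end{equation}
With $Y=k_0p_z-p_0k_z$, the traces are
\begin{eqnarray}
\tfrac14{\rm tr}[R_1(\slashed{k}-2m)]&=&-\frac{2eB}{D_p^3}\left[k_0(p_0^2+p_z^2+m^2)
-p_0(\mathbf p_\perp\cdot\mathbf k_\perp+2p_zk_z+4m^2)\right],\\
\tfrac14{\rm tr}[R_2(\slashed{k}-2m)]&=&\frac{eB}{D_p^3}\left[k_0(D_p+2p_\perp^2)
-2p_0\,\mathbf p_\perp\cdot\mathbf k_\perp\right],
\label{trace-phase}\\
\tfrac14{\rm tr}[\bar R^{(0)}\sigma\slashed{k}_\parallel]&=&\frac{2p_zY+k_0(D_p+2m^2)}{D_p^2}.
\end{eqnarray}
They give $\delta j_5=-32\pi\alpha eB\int_p\int_kd(p-k)(F_0+m^2F_1)$, where
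\begin{equation}
F_0=\frac{k_0}{D_p^2D_k}-\frac{k_0}{D_pD_k^2}+\frac{4p_zY}{D_p^3D_k}-\frac{2p_zY}{D_p^2D_k^2},\qquad
F_1=\frac{4(k_0-2p_0)}{D_p^3D_k}-\frac{2k_0}{D_p^2D_k^2}.
\end{equation}
Up to terms that are odd under $p\leftrightarrow k$ and integrate to zero,
\begin{equation}
F_0=\left(\frac{\partial}{\partial p_z}+\frac{\partial}{\partial k_z}\right)\frac{Y}{D_p^2D_k},\qquad
F_1=2\frac{\partial}{\partial m^2}\frac{k_0-2p_0}{D_p^2D_k}.
\end{equation}
A common shift of $p_z$ and $k_z$ changes neither $d(p-k)$ nor the step functions in Eq.~(\ref{cut}).
At fixed $p-k$, the function $Y/(D_p^2D_k)$ falls off as $p^{-5}$. Therefore $F_0$ integrates to zero,
and
\begin{equation}
\delta j_5=-64\pi\alpha eB\,m^2\frac{\partial H}{\partial m^2},\qquad
H=\frac{\partial}{\partial M^2}\int_p\int_k\frac{(k_0-2p_0)\,d(p-k)}{(p^2-M^2)(k^2-m^2)}
\bigg|_{M=m}.
\label{H-def}
\end{equation}

We evaluate $H$ with Eq.~(\ref{cut}). The term with two vacuum propagators is odd in the energies and
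vanishes. In the terms with one matter propagator, we use Eq.~(\ref{J-vac}) and the fact that the
matter part of $\int_pp_0/(p^2-M^2)$ is $i(\mu^2-M^2)^{3/2}/(12\pi^2)$. This gives
\begin{eqnarray}
H_1&=&\frac{1}{192\pi^4}\frac{\partial}{\partial M^2}\int_0^1dy
\left[(\mu^2-M^2)^{3/2}(y-2)\ln\frac{{\cal D}(M^2,m^2)}{y\Lambda^2}
+p_F^3(1-2y)\ln\frac{{\cal D}(m^2,M^2)}{y\Lambda^2}\right]_{M=m}\nonumber\\
&=&\frac{1}{192\pi^4}\int_0^1dy\left[\frac32p_F(2-y)\ln\frac{{\cal D}(m^2,m^2)}{y\Lambda^2}
+p_F^3\frac{(1-y)^2(1+y)}{{\cal D}(m^2,m^2)}\right]\nonumber\\
&\to&\frac{p_F}{128\pi^4}\left[\frac{p_F^2}{m^2}
-\frac32\left(\ln\frac{\Lambda^2}{m^2}+\frac12\right)\right]
\end{eqnarray}
as $\lambda\to0$. By Eq.~(\ref{J-mat}), the term with two matter propagators is
\begin{equation}
H_2=-\frac{1}{64\pi^4}\int_m^\mu dE\int_m^\mu d\varepsilon\,(E+\omega)L_P .
\end{equation}
Symmetrization in $E$ and $\varepsilon$ turns $EL_P$ into
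$\frac12(EL_P+\varepsilon L_Q)=\frac14(\partial_E+\partial_\varepsilon)L$, where the last derivatives
are taken along the mass shell. Its double integral is $\frac12\int d\varepsilon\,L|_{E=\mu}$, which
tends to $-p_F\eta$. The function $\omega L_P$ is bounded by a constant times $1/P$, since
${\cal N}\ge4m^2\omega^2+\lambda^4$, so we may use its limit (\ref{limits}). With Eq.~(\ref{table}), we
find $H_2=p_F(3\eta-\mu p_F/m^2)/(128\pi^4)$. The sum is
\begin{equation}
H=\frac{p_F}{128\pi^4}\left[3\eta-\frac{p_F}{\mu+p_F}
-\frac32\left(\ln\frac{\Lambda^2}{m^2}+\frac12\right)\right].
\label{H}
\end{equation}

It remains to express the free current through the pole mass $m$. By Eqs.~(\ref{Sigma-weak}) and
(\ref{J-vac}), the bare mass is $m-\delta m$ with
$\delta m=(3\alpha m/4\pi)[\ln(\Lambda^2/m^2)+1/2]$. This adds $eBm\,\delta m/(2\pi^2p_F)$ to the
current and cancels the cutoff dependence of Eq.~(\ref{H-def}). Using
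$\partial p_F/\partial m^2=-1/(2p_F)$ and $\partial\eta/\partial m^2=-\mu/(2m^2p_F)$, we finally obtain
\begin{equation}
\mathbf j_5=\frac{e\mathbf B}{2\pi^2}\left\{p_F+\frac{\alpha m^2}{2\pi}
\left[\frac{3}{p_F}\ln\frac{\mu+p_F}{m}+\frac{\mu+2p_F}{(\mu+p_F)^2}\right]\right\}.
\label{j5-final}
\end{equation}

For $m\ll\mu$, the correction is $3\alpha eBm^2[\ln(2\mu/m)+1/4]/(4\pi^3\mu)$ and vanishes in the
chiral limit. Its logarithm is the one needed to replace $m$ by the running mass at the scale $\mu$ in
the free result. For $\alpha\ll v\ll1$, the relative correction is $2\alpha/(\pi v)$. One half of this
is the enhancement of the Pauli susceptibility found above. The other half comes from the exchange
shift $\alpha m/\pi$ of the Fermi momentum at fixed $\mu$ \cite{GV}.

The same three numerators appear in Eq.~(28) of Ref.~\cite{Radiative}. There, however, the term
(\ref{trace-phase}), which comes from the Schwinger phases, has the opposite sign relative to the other
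two. With that sign, $F_0$ is not a total derivative. The sign used here is fixed by the commutator
$[\Pi^1,\Pi^2]$, which also fixes the sign of $\bar G^{(1)}$. It is confirmed by the cancellation of
the ultraviolet divergence after mass renormalization alone, as the Ward identity requires.

\section{Discussion and Conclusion}
\label{Sec:Conclusion}

We have shown that the chiral asymmetry of the Fermi surface predicted in
Refs.~\cite{NJL1,NJL2,GMSW} is finite in QED at order $\alpha$, and we have calculated it analytically.
Neither screening nor a resummation in $B$ is needed to remove the singularity of Eq.~(\ref{old}). It
is enough to include all terms linear in $B$ in the matrix element between Landau states. The sum rule
(\ref{momentum}) gives the effect a simple meaning. The exchange interaction removes particles from
the chiral LLL, and the momentum they carried is taken up by the higher levels of the same chirality.
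For $\mu=100$~MeV and $B=10^{15}$~G, the displacement (\ref{rigid}) is about $0.1$~keV.

This asymmetry does not imply a correction to the chiral separation effect for massless fermions. For
$m=0$, the Fermi spheres are displaced while the order-$\alpha$ term in Eq.~(\ref{j5-final}) vanishes.
This is natural, since the group velocity integrated between two Fermi points of equal energy is zero
wherever these points lie.

The scaling $\alpha eB/\mu$ agrees with the numerical study in Ref.~\cite{Xia}, but the coefficient
does not. The fit given there is $0.76+0.49\,n|eB|/\mu^2$, whereas Eq.~(\ref{rigid}) has
$3/(4\pi)\approx0.24$. Equation~(\ref{S-classical}) shows that the asymmetry comes from momentum
transfers of order $p_F$, where screening is weak. For example, setting $\lambda^2$ equal to the
squared Debye mass $4\alpha\mu^2/\pi$ lowers it by only about $2\%$. The electric part of the model
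propagator in Ref.~\cite{Xia} is $1/(q_4^2+\mathbf q^2+m_D^2)$, which differs from the Coulomb-gauge
propagator at such momenta. The two calculations therefore need not agree. We have not established
whether this accounts for the whole difference.

Our results are coefficients of the first power of $\alpha$. They do not apply when $v\lesssim\alpha$
or very near the threshold of a Landau level, where the Fermi velocity along the field is small. The
above estimate of screening is not a calculation of the next order, which would have to include Landau
damping and the associated non-Fermi-liquid effects \cite{Holstein}. For massive fermions in a strong
field, we have found $K_n$ but not the second term under the square root in Eq.~(\ref{K-def}).

In unpaired quark matter, the one-gluon self-energy differs from Eq.~(\ref{Sigma}) only by a color
factor. The formulas for the Fermi surfaces then hold for each flavor with $\alpha\to4\alpha_s/3$ and
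with the quark charge in $eB$. Screening is much stronger in that case, and it would be useful to
calculate the next order there.

\begin{thebibliography}{99}

\bibitem{Vilenkin} A.~Vilenkin, Phys. Rev. D {\bf 22}, 3080 (1980).

\bibitem{Metlitski} M.~A.~Metlitski and A.~R.~Zhitnitsky, Phys. Rev. D {\bf 72}, 045011 (2005).

\bibitem{NJL1} E.~V.~Gorbar, V.~A.~Miransky, and I.~A.~Shovkovy, Phys. Rev. C {\bf 80}, 032801(R)
(2009), arXiv:0904.2164.

\bibitem{NJL2} E.~V.~Gorbar, V.~A.~Miransky, and I.~A.~Shovkovy, Phys. Rev. D {\bf 83}, 085003 (2011),
arXiv:1101.4954.

\bibitem{GMSW} E.~V.~Gorbar, V.~A.~Miransky, I.~A.~Shovkovy, and X.~Wang, Phys. Rev. D {\bf 88}, 025043
(2013), arXiv:1306.3245.

\bibitem{Xia} L.~Xia, E.~V.~Gorbar, V.~A.~Miransky, and I.~A.~Shovkovy, Phys. Rev. D {\bf 90}, 085011
(2014), arXiv:1408.1976.

\bibitem{Review} V.~A.~Miransky and I.~A.~Shovkovy, Phys. Rep. {\bf 576}, 1 (2015), arXiv:1503.00732.

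\bibitem{Radiative} E.~V.~Gorbar, V.~A.~Miransky, I.~A.~Shovkovy, and X.~Wang, Phys. Rev. D {\bf 88},
025025 (2013), arXiv:1304.4606. The equation number refers to the arXiv version.

\bibitem{ZA} M.~A.~Zubkov and R.~A.~Abramchuk, Phys. Rev. D {\bf 107}, 094021 (2023), arXiv:2301.12261.

\bibitem{Zubkov} M.~A.~Zubkov, arXiv:2611.17178.

\bibitem{EPS} P.~Elmfors, D.~Persson, and B.-S.~Skagerstam, Nucl. Phys. B {\bf 464}, 153 (1996),
arXiv:hep-ph/9509418.

\bibitem{Borisov} A.~V.~Borisov, A.~S.~Vshivtsev, V.~Ch.~Zhukovskii, and P.~A.~Eminov, Phys. Usp.
{\bf 40}, 229 (1997).

\bibitem{Ghosh} R.~Ghosh and I.~A.~Shovkovy, arXiv:2402.04307.

\bibitem{BaymChin} G.~Baym and S.~A.~Chin, Nucl. Phys. A {\bf 262}, 527 (1976).

\bibitem{Schwinger} J.~Schwinger, Phys. Rev. {\bf 73}, 416 (1948).

\bibitem{SonSurowka} D.~T.~Son and P.~Sur\'owka, Phys. Rev. Lett. {\bf 103}, 191601 (2009).

\bibitem{Landsteiner} K.~Landsteiner, Acta Phys. Pol. B {\bf 47}, 2617 (2016).

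\bibitem{GV} G.~F.~Giuliani and G.~Vignale, {\em Quantum Theory of the Electron Liquid} (Cambridge
University Press, Cambridge, 2005).

\bibitem{Holstein} T.~Holstein, R.~E.~Norton, and P.~Pincus, Phys. Rev. B {\bf 8}, 2649 (1973).

\end{thebibliography}

\end{document}
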